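\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{A random Graham--Leeb--Rothschild theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Graham--Leeb--Rothschild theorem states that, for large $n$, every $r$-colouring of the $s$-dimensional subspaces of $\F_q^n$ is constant on the $s$-dimensional subspaces of some $t$-dimensional subspace. We determine the threshold for a random set of $s$-dimensional subspaces to have this property, for all $q$, $s$, $t$ and $r$. We also resolve the asymmetric problem, in which $t$ depends on the colour. For an arbitrary target configuration of density greater than $1$, we show that the analogue of the R\"odl--Ruci\'nski theorem holds whenever there are at least $s+1$ colours. This number of colours is best possible for $s\ge2$ and $q\ge 2s$.
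\end{abstract}

\maketitle
\begin{center}MSC2020: 05D10, 05D40, 05B35.\end{center}

\section{Introduction}

Many results about the subsets of a finite set have counterparts for the subspaces of a finite vector space. The counterpart of Ramsey's theorem was conjectured by Rota and proved by Graham, Leeb and Rothschild.

\begin{theorem}[Graham, Leeb and Rothschild~\cite{glr}]\label{thm:glr}
For every prime power $q$ and all positive integers $r$ and $s\le t$ there is an integer $R$ with the following property. For every $r$-colouring of the $s$-dimensional subspaces of $\F_q^R$, there is a $t$-dimensional subspace whose $s$-dimensional subspaces all have the same colour.
\end{theorem}

In this paper we determine how sparse a random set of $s$-dimensional subspaces can be while still satisfying the conclusion of Theorem~\ref{thm:glr}.

\subsection{Random versions of Ramsey-type theorems}
R\"odl and Ruci\'nski~\cite{rr93,rr95} proved that, for any graph $H$ containing a cycle, the threshold for the binomial random graph to be Ramsey for $H$ is $n^{-1/m_2(H)}$. Here $m_2(H)$ is the maximum of $(e(H')-1)/(v(H')-2)$ over subgraphs $H'$ with at least three vertices. Kohayakawa and Kreuter~\cite{kk} conjectured an asymmetric version, in which each colour has its own target graph. Its $0$-statement for cliques was proved in~\cite{msss} and its $1$-statement in~\cite{mns}. Following reductions in~\cite{bhh,ksw}, the conjecture was settled by Christoph, Martinsson, Steiner and Wigderson~\cite{cmsw}.

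For hypergraphs the analogous symmetric $1$-statement holds~\cite{cg,frs}. It is matched by a $0$-statement for complete hypergraphs (see~\cite{npss}), but not for all hypergraphs~\cite{gnpsst}. The threshold for Rado's theorem in random sets of integers was found in~\cite{frs,rr97}, and its asymmetric version was studied in~\cite{ap,ht}. See~\cite{conlon} for a recent survey.

The work closest to ours is that of Freschi, Hancock and Treglown~\cite{fht}. From a general criterion for hypergraphs, they derived random Rado theorems in several structures, including finite vector spaces. There it is the vectors that are coloured, which is close to the symmetric case of our problem with $s=1$. To our knowledge, the threshold for Theorem~\ref{thm:glr} had not been determined for any $s\ge2$, and neither had the asymmetric threshold.

\subsection{A random version of the Graham--Leeb--Rothschild theorem}
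Fix a prime power $q$ and an integer $s\ge1$. An \emph{edge} is an $s$-dimensional subspace, and a \emph{configuration} is a finite set of edges in a vector space over $\F_q$. For a configuration $F$, we write $|F|$ for its number of edges, $\spn F$ for their span, and $d(F):=\dim\spn F$. A \emph{copy} of $F$ is its image under an injective linear map defined on $\spn F$. The \emph{clique} $K_t$ consists of all edges in a $t$-dimensional space, so its size is the Gaussian binomial coefficient
\[
k_t:=\gauss ts .
\]

We write $G\to(F_1,\dots,F_r)$ if, in every colouring of the edges of $G$ with colours $1,\dots,r$, some colour $i$ contains a copy of $F_i$. If every $F_i$ equals $F$ we write $G\to(F)_r$. Put $N:=q^n$, and let $G_{n,p}$ be the configuration that contains each edge of $\F_q^n$ independently with probability $p$.

For $|F|\ge2$, define the \emph{density}
\[
m(F):=\max_{J\subseteq F,\ |J|\ge2}\frac{|J|-1}{d(J)-s}.
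\]
We will see that $m(K_t)=(k_t-1)/(t-s)$. For $a\ge b>s$ put
\[
m(K_a,K_b):=\frac{k_a}{a-s+1/m(K_b)},
\]
so that $m(K_t,K_t)=m(K_t)$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, let $r\ge2$ and let $t_1\ge\dots\ge t_r>s\ge1$. There are constants $c,C>0$ such that
\[
\lim_{n\to\infty}\mathbb P\big[G_{n,p}\to(K_{t_1},\dots,K_{t_r})\big]=
\begin{cases}
0&\text{if } p\le cN^{-1/m(K_{t_1},K_{t_2})};\\
1&\text{if } p\ge CN^{-1/m(K_{t_1},K_{t_2})}.
\end{cases}
\]
\end{theorem}

In particular, the threshold for Theorem~\ref{thm:glr} is $q^{-n(t-s)/(k_t-1)}$ for every $r\ge2$.

\subsection{General configurations}
For an arbitrary target the number of colours matters.

\begin{theorem}\label{thm:general}
Let $r\ge2$ and let $F$ be a configuration with $m(F)>1$. Suppose that $r\ge s+1$ or that $m(F)\ge\max\{k_{2s},4s+2\}$. Then there are constants $c,C>0$ such that
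\[
\lim_{n\to\infty}\mathbb P\big[G_{n,p}\to(F)_r\big]=
\begin{cases}
0&\text{if } p\le cN^{-1/m(F)};\\
1&\text{if } p\ge CN^{-1/m(F)}.
\end{cases}
\]
\end{theorem}

The next result shows that the bound $s+1$ cannot be lowered in general. Note that its exponent $(s+1)/(2r+1)$ is larger than $1/2$.

\begin{prop}\label{prop:pencil}
If $2\le r\le s$ and $q\ge2r$, then there is a configuration $F$ with $m(F)=2$ such that $\mathbb P[G_{n,p}\to(F)_r]$ tends to $1$ whenever $pN^{(s+1)/(2r+1)}\to\infty$.
\end{prop}

Most of the work lies in the $0$-statements, which are proved in Section~\ref{sec:zero}. For graphs, a standard way to show that a Ramsey graph is dense is to delete a vertex of small degree. A configuration has no distinguished basis, so there are no vertices to delete. For cliques we instead build up a minimal Ramsey configuration one clique at a time, and count the edges that are still missing when its span stops growing. For general targets we use matroid partitions.

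Section~\ref{sec:one} contains the proofs of the $1$-statements, which are routine applications of the container method, and of Proposition~\ref{prop:pencil}. Some open problems are given in Section~\ref{sec:conc}.

\subsection{Notation}
Unions, intersections and inclusions of configurations always refer to sets of edges. We write $x^+:=\max\{x,0\}$. Asymptotic notation is for $n\to\infty$ with all other parameters fixed, and \emph{w.h.p.} means with probability tending to $1$.

For fixed $u\ge w$, each $w$-dimensional subspace of $\F_q^n$ lies in $\Theta(N^{u-w})$ subspaces of dimension $u$. Thus a fixed configuration $F$ has $\Theta(N^{d(F)})$ copies in $\F_q^n$, and any configuration $J$ lies in $O(N^{d(F)-d(J)})$ of them. Counting linear maps shows that the number of copies is at most $N^{d(F)}$. We use these facts without comment.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}: the $0$-statements}\label{sec:zero}

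\subsection{Balanced pairs and cores}
A configuration $B$ is \emph{strictly balanced} if the maximum defining $m(B)$ is attained only by $B$ itself. Given configurations $A$ and $B$ with $|A|\ge1$ and $m(B)>1$, set
\begin{equation}\label{eq:param}
\beta:=\frac1{m(B)},\qquad \gamma:=s-\beta,\qquad \alpha:=\frac{d(A)-\gamma}{|A|},\qquad \lambda(J):=d(J)-\alpha|J|.
\end{equation}
Then $\lambda(A)=\gamma>0$. The definition of $m(B)$ gives
\begin{equation}\label{eq:B}
d(J)\ge\gamma+\beta|J|\qquad\text{for all non-empty }J\subseteq B.
\end{equation}
If $B$ is strictly balanced, then equality holds exactly when $|J|=1$ or $J=B$.

We call $(A,B)$ a \emph{balanced pair} if $B$ is strictly balanced, $m(B)>1$, and either $A=B$, or $|A|\ge2$ and
\begin{equation}\label{eq:A}
\lambda(J)>\gamma\qquad\text{for all non-empty }J\subsetneq A.
\end{equation}
In the first case $\alpha=\beta$. In the second, taking $|J|=1$ shows that $\alpha<\beta$.

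Put $Q:=q^s$. The number of edges of a $u$-dimensional space that are not contained in a given hyperplane is
\[
\kappa_u:=k_u-k_{u-1}=q^{u-s}\gauss{u-1}{s-1}.
\]
Here $\kappa_u=0$ for $u<s$ and $\kappa_s=1$. For $u>s$ we have $\kappa_u/\kappa_{u-1}=q(q^{u-1}-1)/(q^{u-s}-1)\ge Q$. As $k_u=\kappa_s+\dots+\kappa_u$, it follows that
\begin{equation}\label{eq:ratio}
\kappa_u\ge Q\kappa_{u-1}\quad\text{and}\quad k_u>Qk_{u-1}\qquad\text{for all }u>s.
\end{equation}

\begin{claim}\label{cl:cliques}
If $a\ge b>s$, then $m(K_b)=(k_b-1)/(b-s)\ge2$, and $(K_a,K_b)$ is a balanced pair with $\alpha=1/m(K_a,K_b)$.
\end{claim}

\begin{proof}
A configuration $J$ with $d(J)=u$ has at most $k_u$ edges. The ratio $(k_u-1)/(u-s)$ is the mean of $\kappa_{s+1},\dots,\kappa_u$, so it is at least $2$ and strictly increasing in $u$. Hence $K_b$ is strictly balanced and has the stated density. The value of $\alpha$ comes from~\eqref{eq:param}.

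It remains to verify~\eqref{eq:A} when $a>b$. Then $a-s<\beta(k_a-1)$, so $\alpha<\beta$. The function $g(u):=u-\alpha k_u$ is concave on $\{s,\dots,a\}$ by~\eqref{eq:ratio}, and $g(s)>\gamma=g(a)$. So if $J\subsetneq K_a$ is non-empty and $d(J)<a$, then $\lambda(J)\ge g(d(J))>\gamma$. If $d(J)=a$, then $\lambda(J)>\lambda(K_a)=\gamma$.
\end{proof}

Let $(A,B)$ be a balanced pair. A \emph{core} for $(A,B)$ is a non-empty configuration $H$, together with a family $\cA$ of copies of $A$ and a family $\cB$ of copies of $B$, such that:
\begin{itemize}
\item[(C1)] $H=\bigcup\cA=\bigcup\cB$, and $\cA\cup\cB$ is a connected hypergraph on the ground set $H$;
\item[(C2)] for all $X\in\cA$ and $e\in X$ there is $Y\in\cB$ with $X\cap Y=\{e\}$, and the same holds with $\cA$ and $\cB$ interchanged;
\item[(C3)] if $A=B$ then $\cA=\cB$.
\end{itemize}
The recolouring argument in the next proof is from~\cite[Proposition~7.4]{rr97} and, in its asymmetric form, from~\cite[Claim~2.1]{ht}.

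\begin{claim}\label{cl:core}
If $A\ne B$ and $G\to(A,B)$, then $G$ contains a core for $(A,B)$. If $r\ge2$ and $G\to(B)_r$, then $G$ contains a core $H$ for $(B,B)$ with $H\to(B)_r$.
\end{claim}

\begin{proof}
For the first part, take families $\cA$ and $\cB$ of copies of $A$ and $B$ in $G$ such that every red-blue colouring has a red member of $\cA$ or a blue member of $\cB$. Choose them with $|\cA|+|\cB|$ as small as possible. Then $\cA\cup\cB$ is connected, since otherwise its components could be coloured separately.

Let $e\in X\in\cA$. By minimality there is a colouring in which no member of $\cB$ is blue and $X$ is the only red member of $\cA$. Recolour $e$ blue. No member of $\cA$ is now red, so some $Y\in\cB$ has become blue. It contains $e$ and no other edge of $X$. The same argument applies with the two families interchanged. This gives (C2), and hence $\bigcup\cA=\bigcup\cB$.

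For the second part, take a minimal family $\cA=\cB$ of copies of $B$ in $G$ that has a monochromatic member in every $r$-colouring. Argue as before, giving $e$ any other colour.
\end{proof}

\subsection{The deterministic and probabilistic lemmas}
Both $0$-statements follow from the next three lemmas.

\begin{lemma}[Deterministic lemma for cliques]\label{lem:det1}
Let $a\ge b>s$, where $a>b$ or $s\ge2$. Then every core $H$ for $(K_a,K_b)$ has $\lambda(H)<0$.
\end{lemma}

\begin{lemma}[Deterministic lemma for general configurations]\label{lem:det2}
Let $H$ be a core for a balanced pair $(B,B)$, with $\lambda(H)\ge0$. Then $H\not\to(B)_{s+1}$. If $m(B)\ge\max\{k_{2s},4s+2\}$, then also $H\not\to(B)_2$.
\end{lemma}

\begin{lemma}[Probabilistic lemma]\label{lem:prob}
For every balanced pair $(A,B)$ there is $c>0$ such that, if $p\le cN^{-\alpha}$, then w.h.p.\ every core $H\subseteq G_{n,p}$ for $(A,B)$ has $\lambda(H)\ge0$.
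\end{lemma}

\begin{proof}[Proof of the $0$-statements]
For Theorem~\ref{thm:general}, let $B\subseteq F$ be inclusion-minimal among the configurations attaining the maximum in $m(F)$. Then $(B,B)$ is a balanced pair with $\alpha=1/m(F)$. Put $r':=s+1$ if $r\ge s+1$, and $r':=2$ otherwise. If $G_{n,p}\to(F)_r$, then $G_{n,p}\to(B)_{r'}$. By Claim~\ref{cl:core} and Lemma~\ref{lem:det2}, $G_{n,p}$ then contains a core $H$ with $\lambda(H)<0$. By Lemma~\ref{lem:prob} this has probability $o(1)$.

For Theorem~\ref{thm:main}, put $a:=t_1$ and $b:=t_2$. It is enough to show that w.h.p.\ $G_{n,p}\not\to(K_a,K_b)$. If $a=b$ and $s=1$, this is a case of Theorem~\ref{thm:general}. Otherwise it follows from Claims~\ref{cl:cliques} and~\ref{cl:core} and Lemmas~\ref{lem:det1} and~\ref{lem:prob}.
\end{proof}

\subsection{Exploring a core}\label{sec:explore}
We use an exploration process of the kind developed for graphs in~\cite{ksw,msss,ns}. Fix a balanced pair $(A,B)$.

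Suppose that a copy $X$ of $A$ shares an edge with a configuration $J$, and put $u:=\dim(\spn J\cap\spn X)$. Then $u\ge d(J\cap X)$, and $\lambda(J\cap X)\ge\gamma$ by~\eqref{eq:B} or~\eqref{eq:A}. Hence
\begin{equation}\label{eq:add}
\lambda(J\cup X)-\lambda(J)=\big(\gamma-\lambda(J\cap X)\big)-\big(u-d(J\cap X)\big)\le0.
\end{equation}
If $X\not\subseteq J$, then equality requires that $A=B$, $|J\cap X|=1$ and $u=s$.

Let $H$ be a core and let $H_0$ be any non-empty union of members of $\cA$. We define configurations $H_0\subsetneq H_1\subsetneq\cdots$, each a union of members of $\cA$, until we reach $H$. The edges of $H_i$ are listed in order of arrival, with ties broken by a fixed order on all edges of the ambient space. A member of $\cA\cup\cB$ is \emph{active} if it shares an edge with $H_i$ but is not contained in $H_i$. By (C1) there is an active member whenever $H_i\ne H$.

\smallskip
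\noindent{\bf Unrooted step.} If $A\ne B$ and some $X\in\cA$ is active, set $H_{i+1}:=H_i\cup X$.

\smallskip
\noindent{\bf Rooted step.} Otherwise, let the \emph{root} $e$ be the first edge in the list of $H_i$ that lies in an active member of $\cB$, and let $Y$ be such a member. If $A=B$, set $H_{i+1}:=H_i\cup Y$. If $A\ne B$, choose for each $f\in Y\setminus H_i$ some $X_f\in\cA$ with $X_f\cap Y=\{f\}$, and obtain $H_{i+1}$ by adding all the $X_f$ to $H_i$.

\smallskip
Once an edge of $H_i$ lies in no active member of $\cB$, this remains so. Thus the positions of successive roots in the list are non-decreasing.

\begin{claim}\label{cl:explore}
The following statements hold.
\begin{itemize}
\item[(i)] Every step has $\lambda(H_{i+1})\le\lambda(H_i)$. In particular, $\lambda(H)\le\lambda(H_0)$.
\item[(ii)] If $\lambda(H_{i+1})=\lambda(H_i)$, then the step is rooted, and its root $e$ satisfies
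\[
d\big((H_{i+1}\setminus H_i)\cup\{e\}\big)=s+d(H_{i+1})-d(H_i).
\]
\item[(iii)] In a rooted step with $A\ne B$, let $Y\setminus H_i$ be partitioned into sets $M$ and $P$, and put $H':=H_i\cup Y\cup\bigcup_{f\in M}X_f$. Then $\lambda(H')\le\lambda(H_i)+(\beta-\alpha)|P|$.
\end{itemize}
\end{claim}

\begin{proof}
For unrooted steps, and for all steps when $A=B$, parts (i) and (ii) follow from~\eqref{eq:add}. So consider a rooted step with $A\neq B$, and let $M$, $P$ and $H'$ be as in (iii). Put $Y_0:=Y\cap H_i$.

No member of $\cA$ is active, so each $X_f$ is disjoint from $H_i$. Split the hypergraph $\{X_f:f\in M\}$ into connected components, and let $C_1,\dots,C_h$ be their ground sets. By~\eqref{eq:add}, $\lambda(C_j)\le\gamma$ for each $j$. The sets $Y_j:=Y\cap C_j$ are non-empty and partition $M$. We have $|H'|=|H_i|+|P|+\sum_j|C_j|$ and
\begin{equation}\label{eq:dim}
d(H')-d(H_i)\le d(Y)-d(Y_0)+\sum_{j=1}^h\big(d(C_j)-d(Y_j)\big).
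\end{equation}
By~\eqref{eq:B}, $\lambda(C_j)-d(Y_j)\le-\beta|Y_j|$. Since $d(Y)=\gamma+\beta|Y|$, we obtain
\begin{align*}
\lambda(H')-\lambda(H_i)&\le d(Y)-d(Y_0)-\beta|M|-\alpha|P|\\
&=\big(\gamma+\beta|Y_0|-d(Y_0)\big)+(\beta-\alpha)|P|\ \le\ (\beta-\alpha)|P|.
\end{align*}
This proves (iii), and taking $P=\emptyset$ proves (i).

Finally, suppose that $P=\emptyset$ and that equality holds throughout. As $Y_0\ne Y$ and $B$ is strictly balanced, $Y_0=\{e\}$. Put $Z:=(H_{i+1}\setminus H_i)\cup\{e\}=Y\cup C_1\cup\dots\cup C_h$. The right-hand side of~\eqref{eq:dim} is at least $d(Z)-s$. The left-hand side is at most $d(Z)-s$, because $e\subseteq\spn Z\cap\spn{H_i}$. Equality in~\eqref{eq:dim} now gives (ii).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:det1}}
Suppose that $H$ is a core for $(K_a,K_b)$ with $\lambda(H)\ge0$. Put $\ell:=a-s$. Since $\alpha k_a=\ell+\beta$, it follows from~\eqref{eq:ratio} that
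\begin{equation}\label{eq:gain}
\alpha(k_a-k_{a-j})>\ell(1-Q^{-j})\qquad\text{for }1\le j\le \ell.
\end{equation}

Explore $H$, starting from a single member of $\cA$, and record the cliques as they are used. In a rooted step with $a>b$, record first $Y$ and then the $X_f$, one at a time. Let $T$ be the last recorded clique that enlarges the span of its predecessors. By (C2), some member of $\cB$ shares exactly one edge with the initial clique, and so is not contained in its span. Hence $T$ is not the initial clique.

Choose a hyperplane $W$ of $\spn H$ containing the spans of all cliques recorded before $T$. Call an edge \emph{outer} if it is not contained in $W$. A copy of $K_u$ in $H$ has either no outer edges or exactly $\kappa_u$, and $T$ has some. Let $\omega$ be the largest number of outer edges shared by two distinct members of $\cA$. Their spans meet in dimension at most $a-1$, so $\omega\le\kappa_{a-1}\le\kappa_a/Q$. Define
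\[
S:=\sum_{j=1}^{\kappa_b-1}(\kappa_a-j\omega)^+
\qquad\text{and}\qquad
\Gamma:=\gamma+(\beta-\alpha)(k_b-2)=b-2\beta-\alpha(k_b-2).
\]

\begin{claim}\label{cl:key}
$\alpha S\le\Gamma$.
\end{claim}

\begin{proof}
By (C1), some $Y'\in\cB$ has an outer edge, and so has $\kappa_b$ of them. By (C2), each of these is the intersection of $Y'$ with a member of $\cA$. This gives $\kappa_b$ distinct members of $\cA$, each with $\kappa_a$ outer edges. Taking them one at a time, we see that $H$ has at least $\kappa_a+S$ outer edges.

Let $H'$ be the union of the recorded cliques up to and including $T$. Then $\spn{H'}=\spn H$, so
\[
\lambda(H)=\lambda(H')-\alpha|H\setminus H'|.
\]
Moreover, every outer edge of $H'$ belongs to $T$.

Suppose first that $T$ is a copy of $K_a$, so that $|H\setminus H'|\ge S$. Either $H'$ is one of the $H_i$, or it has the form in Claim~\ref{cl:explore}(iii) with $M\ne\emptyset$, and hence with $|P|\le k_b-2$. In both cases $\lambda(H')\le\Gamma$, and so $0\le\lambda(H)\le\Gamma-\alpha S$.

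Otherwise $a>b$, and $T$ is the clique $Y$ of a rooted step. Then $|H\setminus H'|\ge S+\kappa_a-\kappa_b$. Claim~\ref{cl:explore}(iii), with $|P|\le k_b-1$, gives $\lambda(H')\le\Gamma+\beta$. As $\ell\ge2$, we deduce from~\eqref{eq:ratio}, \eqref{eq:gain} and Claim~\ref{cl:cliques} that
\[
\alpha(\kappa_a-\kappa_b)\ge\alpha\kappa_a(1-1/Q)>\ell(1-1/Q)^2\ge1/2\ge\beta.
\]
So again $0\le\lambda(H)\le\Gamma-\alpha S$.
\end{proof}

We will also use the fact that members of $\cA$ cannot overlap too much. Suppose that the spans of $X,X'\in\cA$ meet in dimension $a-j$, where $1\le j\le\ell$. Applying Claim~\ref{cl:explore}(i) with $H_0=X\cup X'$, and then~\eqref{eq:gain}, we get
\begin{equation}\label{eq:overlap}
0\le\lambda(X\cup X')=\gamma+j-\alpha(k_a-k_{a-j})<s+j-\ell(1-Q^{-j}).
\end{equation}

We now contradict Claim~\ref{cl:key} in each of three cases.

\smallskip
{\it Case 1: $Q\ge2s+2$.}
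If $a=b$ then $\Gamma=\gamma<s\le s\ell$. If $a>b$ then $\Gamma<b\le s+\ell-1\le s\ell$. Since $\kappa_b\ge Q$, we have $S\ge\kappa_a\sum_{j=1}^{Q-1}(1-j/Q)=\kappa_a(Q-1)/2$. Hence, by~\eqref{eq:gain},
\[
\alpha S>\ell\,\frac{(Q-1)^2}{2Q}>\ell\,\frac{Q-2}{2}\ge s\ell>\Gamma.
\]

If $Q<2s+2$, then $(q,s)$ is one of $(2,1)$, $(3,1)$ and $(2,2)$. We assume this from now on.

\smallskip
{\it Case 2: $\ell\ge4$.}
The right-hand side of~\eqref{eq:overlap} is at most $0$ when $j=1$, and also when $j=2$ and $s=1$. So $\omega\le\kappa_{a-3}$ if $s=1$, and $\omega\le\kappa_{a-2}$ if $s=2$. Either way $\omega\le\kappa_a/8$.

Suppose that $\kappa_b\ge4$. Then $S\ge(\frac78+\frac68+\frac58)\kappa_a$, so $\alpha S>\frac94(1-1/Q)\ell$. If $s=1$, then $a>b$ by hypothesis, and so $\alpha S>\ell\ge b$. If $s=2$, then $\alpha S>27\ell/16>\ell+2\ge b$. In both cases $\alpha S>b>\Gamma$.

If $\kappa_b\le3$, then $s=1$, $b=2$ and $\beta=1/q$. Now $S\ge\frac78\kappa_a$, so $\alpha S>\frac72(1-\beta)>2-2\beta>\Gamma$.

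\smallskip
{\it Case 3: $\ell\le3$.}
Twelve choices of parameters remain. The relevant values of $(\kappa_{s},\dots,\kappa_{s+3})$ are $(1,2,4,8)$, $(1,3,9,27)$ and $(1,6,28,120)$ for $(q,s)=(2,1)$, $(3,1)$ and $(2,2)$ respectively.

We bound $S$ using $\omega\le\kappa_{a-1}$, with one exception. If $(q,s,a,b)=(2,1,4,3)$, then $\gamma+1-\alpha\kappa_a=-1/9$. So~\eqref{eq:overlap} excludes $j=1$, and we may use $\omega\le\kappa_2=2$. This gives the following table.
\[
\begin{array}{c|c|c|c|c|c}
(q,s)&(a,b)&\beta&\alpha&\Gamma/\alpha&\text{lower bound on }S\\ \hline
(2,1)&(3,2)&1/2&5/14&9/5&2\\
(2,1)&(4,2)&1/2&7/30&23/7&4\\
(2,1)&(4,3)&1/3&2/9&11/2&12\\ \hline
(3,1)&(3,2)&1/3&7/39&38/7&9\\
(3,1)&(4,2)&1/3&1/12&14&27\\
(3,1)&(4,3)&1/6&19/240&431/19&27\\ \hline
(2,2)&(3,3)&1/6&1/6&11&15\\
(2,2)&(4,3)&1/6&13/210&495/13&52\\
(2,2)&(4,4)&1/17&1/17&33&52\\
(2,2)&(5,3)&1/6&19/930&2385/19&200\\
(2,2)&(5,4)&1/17&52/2635&4257/26&200\\
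(2,2)&(5,5)&3/154&3/154&305/3&200
\end{array}
\]
In every row $S>\Gamma/\alpha$, which contradicts Claim~\ref{cl:key}. \qed

\subsection{Proof of Lemma~\ref{lem:det2}}
Partitions into sparse parts are a standard tool for $0$-statements in graphs; see~\cite{ksw,ns}. We need two classical facts about matroids.
\begin{itemize}
\item[(M1)] (Edmonds and Rota; see~\cite[Section~11.1]{oxley}.) Let $f$ be an integer-valued, non-decreasing, submodular function on the subsets of a finite set. The sets $I$ such that $|J|\le f(J)$ for all non-empty $J\subseteq I$ are the independent sets of a matroid.
\item[(M2)] (Edmonds~\cite{edmonds}.) If every subset $X$ of a matroid has rank at least $|X|/k$, then the ground set can be partitioned into $k$ independent sets.
\end{itemize}

\begin{claim}\label{cl:partition}
Let $j,k\ge1$ and $i<js$ be integers, and put $f(J):=j\,d(J)-i$. Suppose that $|J|\le kf(J)$ for all non-empty $J\subseteq H$, and that $|B|>f(B)$. Then $H\not\to(B)_k$.
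\end{claim}

\begin{proof}
The function $d$ is non-decreasing and submodular, so (M1) gives a matroid on $H$. No independent set contains a copy of $B$. By (M2), it suffices to show that $|X|\le k|I|$ whenever $I$ is a maximal independent subset of $X\subseteq H$.

Call a non-empty set $J\subseteq I$ \emph{tight} if $|J|=f(J)$. By submodularity, the union of two intersecting tight sets is tight. So the maximal tight sets $J_1,\dots,J_h$ are disjoint.

If $e\in X\setminus I$, then $f(J\cup\{e\})\le|J|$ for some $J\subseteq I$, and $J\ne\emptyset$ because $f(\{e\})\ge1$. As $|J|\le f(J)\le f(J\cup\{e\})$, the set $J$ is tight and $e\subseteq\spn J$. Thus every edge of $X\setminus I$ is contained in some $\spn{J_x}$.

The edges of $X$ contained in $\spn{J_x}$ include $J_x$, and there are at most $kf(J_x)=k|J_x|$ of them. Every edge of $X$ not counted in this way lies in $I\setminus(J_1\cup\dots\cup J_h)$. Therefore $|X|\le k|I|$.
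\end{proof}

Put $m:=m(B)$. By (C1), any non-empty $J\subseteq H$ can be grown into $H$ by repeatedly adding a copy of $B$ that shares an edge with the current configuration. So~\eqref{eq:add} gives $\lambda(J)\ge\lambda(H)\ge0$. That is,
\begin{equation}\label{eq:sparse}
|J|\le m\,d(J)\qquad\text{for all }J\subseteq H.
\end{equation}

For the first assertion, let $j:=\lceil m\rceil-1\ge1$ and $f(J):=j(d(J)-s)+1$. Then $|B|=m(d(B)-s)+1>f(B)$. If $J\subseteq H$ has $d(J)=s$, then $|J|=1=f(J)$. If $d(J)=s+x$ with $x\ge1$, then~\eqref{eq:sparse} gives
\[
(s+1)f(J)-|J|\ge(s+1)(jx+1)-(j+1)(s+x)=(x-1)(sj-1)\ge0.
\]
So Claim~\ref{cl:partition} applies with $k=s+1$.

For the second assertion, let $f(J):=\lceil m/2\rceil d(J)$. By~\eqref{eq:sparse}, $|J|\le2f(J)$ for all $J\subseteq H$. Since $|B|>m\ge k_{2s}$, we have $d(B)\ge2s+1$. Together with $m\ge4s+2$, this gives
\[
|B|>m(d(B)-s)\ge\frac{m(s+1)}{2s+1}\,d(B)\ge\Big(\frac m2+1\Big)d(B)>f(B).
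\]
So Claim~\ref{cl:partition} applies with $k=2$. \qed

\subsection{Proof of Lemma~\ref{lem:prob}}
As $\alpha$ is rational, there is $\eta>0$ such that all values of $\lambda$ are integer multiples of $\eta$. Put $D:=\gamma/\eta+1$ and $z:=|A||B|$.

Consider a sequence $H_0\subsetneq\dots\subsetneq H_i$ of configurations in $\F_q^n$. List its edges as in Section~\ref{sec:explore}, and write $Z_j:=H_{j+1}\setminus H_j$ and $\delta_j:=d(H_{j+1})-d(H_j)$. We call the sequence a \emph{trace of length $i$} if:
\begin{itemize}
\item $H_0$ is a copy of $A$, and $|Z_j|\le z$ for all $j<i$;
\item all but at most $D$ of the indices $j<i$ can be assigned a root $e_j\in H_j$ with $d(Z_j\cup\{e_j\})=s+\delta_j$, in such a way that the positions of the roots in the list are non-decreasing.
\end{itemize}

Suppose that $G_{n,p}$ contains a core $H$ with $\lambda(H)<0$. Explore $H$ from a single member of $\cA$, and stop at the first $i$ with $\lambda(H_i)<0$. By Claim~\ref{cl:explore}(i), $\lambda$ changes in at most $D$ of these steps. So, by Claim~\ref{cl:explore}(ii), we obtain a trace with $H_i\subseteq G_{n,p}$ and $\lambda(H_i)\le-\eta$.

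\begin{claim}\label{cl:count}
There is a constant $K\ge1$, independent of $i$ and $n$, such that the sum of $N^{-d(H_i)}$ over all traces of length $i$ is at most $K^{i+1}$.
\end{claim}

\begin{proof}
There are at most $2^i$ choices for the set of indices that have roots. The positions of the roots form a non-decreasing sequence of at most $i$ numbers from $\{1,\dots,z(i+1)\}$, so there are at most $2^{(z+1)(i+1)}$ choices for them. Fix these choices.

We have $N^{-d(H_i)}=N^{-d(A)}\prod_{j<i}N^{-\delta_j}$, and there are at most $N^{d(A)}$ choices for $H_0$. Given $H_0,\dots,H_j$, we bound the sum of $N^{-\delta_j}$ over all choices of $Z_j$. Note that $0\le\delta_j\le sz$, and that $Z_j$ can be specified by a sequence of $sz$ vectors.

If $j$ has a root, then $e_j$ is already determined. For each value of $\delta_j$, there are at most $N^{\delta_j}$ choices for the space $\spn{Z_j\cup\{e_j\}}$. This space has at most $q^{s+sz}$ vectors, so the sum is at most $(sz+1)q^{sz(s+sz)}$.

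If $j$ has no root, then for each value of $\delta_j$ there are at most $N^{\delta_j}$ choices for $\spn{H_{j+1}}$. This space has dimension at most $sz(i+1)$, so the sum is at most $(sz+1)q^{s^2z^2(i+1)}$.

The second case occurs at most $D$ times. Multiplying these bounds proves the claim.
\end{proof}

Set $c:=1/(2K)$. A trace of length $i$ has $|H_i|\ge i+1$. So if $\lambda(H_i)\le-\eta$, then
\[
\mathbb P[H_i\subseteq G_{n,p}]=p^{|H_i|}\le c^{i+1}N^{-\alpha|H_i|}\le c^{i+1}N^{-\eta}N^{-d(H_i)}.
\]
By Claim~\ref{cl:count}, the probability that $G_{n,p}$ contains a core $H$ with $\lambda(H)<0$ is at most $\sum_{i\ge0}2^{-(i+1)}N^{-\eta}=N^{-\eta}$. \qed

\section{Proof of the $1$-statements and Proposition~\ref{prop:pencil}}\label{sec:one}

\subsection{A unifying lemma}
We deduce both $1$-statements from the following result.

\begin{lemma}\label{lem:one}
Let $r\ge1$, and let $A$ and $B$ be configurations with $|A|\ge1$ and $m(B)>1$. Suppose that~\eqref{eq:A} holds, in the notation of~\eqref{eq:param}. Then there is $C>0$ such that, if $p\ge CN^{-\alpha}$, then w.h.p.\ $G_{n,p}\to(A,B,\dots,B)$, where $B$ appears $r$ times.
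\end{lemma}

If $A$ is a single edge, then~\eqref{eq:A} is vacuous, $\alpha=1/m(B)$, and the conclusion implies $G_{n,p}\to(B)_r$. This gives the $1$-statement of Theorem~\ref{thm:general}. Since $K_{t_2}$ contains $K_{t_i}$ for all $i\ge2$, it also gives the $1$-statement of Theorem~\ref{thm:main} when $t_1=t_2$. When $t_1>t_2$, we take $A=K_{t_1}$ and $B=K_{t_2}$, and use Claim~\ref{cl:cliques}.

The proof of Lemma~\ref{lem:one} follows the container arguments of Nenadov and Steger~\cite{ns} and Gugelmann et al.~\cite{gnpsst}. For a hypergraph $\cH$, let $\Delta_j(\cH)$ be the largest number of hyperedges containing a set of $j$ vertices. We use the following form of~\cite[Theorem~2.2]{bms}; see also~\cite{st}.

\begin{theorem}[Balogh, Morris and Samotij~\cite{bms}]\label{thm:cont}
For all $k\in\mathbb N$ and $K,\varepsilon>0$ there is $D>0$ such that the following holds. Let $\cH$ be a $k$-uniform hypergraph with $e(\cH)>0$, and let $\tau\in(0,1)$ satisfy $\Delta_j(\cH)\le K\tau^{j-1}e(\cH)/v(\cH)$ for $1\le j\le k$. Then to each set $T$ of at most $D\tau v(\cH)$ vertices one can assign a set $f(T)$, spanning fewer than $\varepsilon e(\cH)$ hyperedges, so that every independent set $I$ satisfies $T\subseteq I\subseteq T\cup f(T)$ for some such $T$.
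\end{theorem}

\subsection{Proof of Lemma~\ref{lem:one}}
We use colours $0,1,\dots,r$, where colour $0$ has target $A$. By Theorem~\ref{thm:glr}, there is $R$ with $K_R\to(A,B,\dots,B)$. There are $\Theta(N^R)$ copies of $K_R$ in $\F_q^n$, and a configuration $J$ lies in $O(N^{R-d(J)})$ of them. So there is $\delta>0$ such that, for large $n$:
\begin{itemize}
\item[$(*)$] every colouring of all edges of $\F_q^n$ has at least $\delta N^{d(A)}$ copies of $A$ in colour $0$, or at least $\delta N^{d(B)}$ copies of $B$ in one of the other colours.
\end{itemize}

Let $\cH$ be the hypergraph whose vertices are the edges of $\F_q^n$ and whose hyperedges are the copies of $B$. By~\eqref{eq:B}, $\Delta_j(\cH)=O(N^{d(B)-s-\beta(j-1)})$. So Theorem~\ref{thm:cont} applies with $\tau:=N^{-\beta}$ and $\varepsilon:=\delta/2$. The sets $T$ have size at most $DN^\gamma$, and each meets only $o(N^{d(B)})$ copies of $B$. Hence each $T\cup f(T)$ contains fewer than $\delta N^{d(B)}$ copies of $B$.

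For a tuple $\mathbf T=(T_1,\dots,T_r)$ of such sets, let $U(\mathbf T)$ be the set of edges lying in no $T_i\cup f(T_i)$. By $(*)$, $U(\mathbf T)$ contains at least $\delta N^{d(A)}$ copies of $A$. Let $X_{\mathbf T}$ be the number of these that lie in $G_{n,p}$.

By monotonicity we may assume that $p=CN^{-\alpha}$. Put $\mu:=N^{d(A)}p^{|A|}=C^{|A|}N^\gamma$. By~\eqref{eq:A}, the expected number of pairs of distinct copies of $A$ in $G_{n,p}$ that share an edge is
\begin{equation}\label{eq:pairs}
O\Big(\sum_{\emptyset\ne J\subsetneq A}\frac{\mu^2}{N^{d(J)}p^{|J|}}\Big)=o(\mu).
\end{equation}
Since $\mathbb EX_{\mathbf T}\ge\delta\mu$, Janson's inequality~\cite[Theorem~2.14]{jlr} gives, for large $n$,
\begin{equation}\label{eq:janson}
\mathbb P[X_{\mathbf T}\le\delta\mu/2]\le\exp\Big(-\frac{(\mathbb EX_{\mathbf T})^2}{8(\mathbb EX_{\mathbf T}+o(\mu))}\Big)\le e^{-\delta\mu/16}.
\end{equation}

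Call a copy of $A$ in $G_{n,p}$ \emph{isolated} if it shares no edge with another such copy. By~\eqref{eq:pairs} and Markov's inequality, w.h.p.\ at most $\delta\mu/2$ copies are not isolated. Suppose that this holds, and that $G_{n,p}$ has a colouring with no $A$ in colour $0$ and no $B$ in any other colour.

From each isolated copy of $A$, select one edge whose colour is not $0$. The selected edges of colour $i$ form an independent set $I_i$ of $\cH$. Choose $T_i$ with $T_i\subseteq I_i\subseteq T_i\cup f(T_i)$; these sets are pairwise disjoint. No isolated copy lies in $U(\mathbf T)$, so $X_{\mathbf T}\le\delta\mu/2$. Also, the following event $\mathcal E_{\mathbf T}$ occurs: there are pairwise disjoint copies of $A$ in $G_{n,p}$, one through each edge of $T_1\cup\dots\cup T_r$, with different copies for different edges.

If $j=\sum_i|T_i|$, then $\mathbb P[\mathcal E_{\mathbf T}]\le(L\mu N^{-s})^j$, where $L$ does not depend on $C$. The event $\mathcal E_{\mathbf T}$ is increasing and the event in~\eqref{eq:janson} is decreasing. So by Harris's inequality, the probability that both occur is at most the product of their probabilities. There are at most $(rN^s)^j/j!$ tuples of disjoint sets with total size $j$, and $j\le M:=rDN^\gamma$. If $C$ is large, then $rL\mu\ge M$, and the probability that both events occur for some $\mathbf T$ is at most
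\[
e^{-\delta\mu/16}\sum_{j\le M}\frac{(rL\mu)^j}{j!}\le e^{-\delta\mu/16}\Big(\frac{erL\mu}{M}\Big)^{M}
=\exp\Big(N^\gamma\Big(rD\log\frac{eLC^{|A|}}{D}-\frac{\delta C^{|A|}}{16}\Big)\Big).
\]
As $\gamma>0$, this is $o(1)$ for sufficiently large $C$. \qed

\subsection{Proof of Proposition~\ref{prop:pencil}}
A \emph{pencil} consists of the $q+1$ edges that contain a given $(s-1)$-dimensional subspace and lie in a given $(s+1)$-dimensional space containing it. Let $F$ consist of three edges of a pencil, so that $m(F)=2$. Since $\mathrm{PGL}_2(q)$ acts $3$-transitively on the projective line, any three edges of a pencil form a copy of $F$.

As $q\ge2r$, we can let $P$ consist of $2r+1$ edges of a pencil. Then $P\to(F)_r$ by the pigeonhole principle. If $X$ is the number of copies of $P$ in $G_{n,p}$, then
\[
\frac{\operatorname{Var}X}{(\mathbb EX)^2}=O\Big(\sum_{\emptyset\ne J\subseteq P}\frac1{N^{d(J)}p^{|J|}}\Big)
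=O\Big(\frac1{N^sp}+\frac1{N^{s+1}p^{2r+1}}\Big)=o(1).
\]
By Chebyshev's inequality, w.h.p.\ $G_{n,p}$ contains a copy of $P$. \qed

\section{Concluding remarks}\label{sec:conc}

Theorem~\ref{thm:general} leaves open the configurations with $m(F)\le1$, and those of small density when $r\le s$. For $s=2$ and $m(F)>1$, only the case of two colours remains.

\begin{question}
Let $s=2$. For which $F$ with $m(F)>1$ is $N^{-1/m(F)}$ a threshold for the property $G_{n,p}\to(F)_2$?
\end{question}

One can also ask for an asymmetric theorem with general targets. Lemmas~\ref{lem:prob} and~\ref{lem:one} apply to every balanced pair $(A,B)$ with $A\ne B$. So, to show that the threshold for such a pair is $N^{-\alpha}$, it would be enough to prove that every core $H$ with $\lambda(H)\ge0$ satisfies $H\not\to(A,B)$.

Finally, we have made no attempt to optimise the constants.

\begin{question}
Is the threshold in Theorem~\ref{thm:main} sharp? More strongly, can $c$ and $C$ be taken arbitrarily close to each other?
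\end{question}

\end{document}
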